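# Hard Coulomb gap and exact blockade statistics in frustrated single-electron arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically arrays of single-electron islands with completely random background charges and negligible self-capacitance. We prove that the ground state of a large 2D array of size $N$ violates the Efros-Shklovskii law ${\rm DoS}(0)\propto N^{-2}$ suggested by simulations. For any $\varepsilon>0$, the density of single-electron addition energies is below $\exp(-N^{1-\varepsilon})$ at all energies up to $N^{-\varepsilon}e^2/C$. It remains below any power of $N$ up to energies $(\ln N)^{-\varepsilon}e^2/C$. For 1D arrays, we find the exact distribution of the Coulomb blockade threshold, which tends to the Airy law with $\langle V_t\rangle\simeq(\pi N/8)^{1/2}e/C$. We also show that their activation energy grows as $N^{1/2}$, and find its limiting distribution.

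PACS numbers: 73.23.Hk, 73.40.Rw, 85.35.Gv

## I. Introduction

In a real array of tunnel junctions [1], stray charges give each island a random background charge $Q_k$. The array is completely frustrated when these charges are independent and uniform on $[-e/2,e/2]$. Middleton and Wingreen [2] analyzed such arrays with large island self-capacitance. In the opposite limit, where only the junction capacitance $C$ matters, electrons interact across the whole array, and most of what is known is numerical. Melsen *et al.* [3] found that the 1D threshold voltage grows as $N^{1/2}$. Kaplan, Sverdlov, and Likharev [4] found a slowly growing 1D activation energy and, in 2D, a density of states consistent with the law

$$ {\rm DoS}(E)\approx 13.5\,(C/e^2N^2)\exp(25CE/e^2). \tag{1}$$

This law follows from the Efros-Shklovskii argument [5], which uses only one-electron transfers. For 3D systems with $1/r$ interaction, Efros [6] and Baranovskii *et al.* [7] argued that an added electron also polarizes soft dipoles, and that this polaron effect depletes the density of states exponentially. Those arguments are heuristic, and the depletion has eluded simulations [8]. For the 2D logarithmic interaction, Täuber and Nelson [9] remarked that many-particle hops might change the gap, and Tang and Tong [10] found numerical evidence of gapless pairs in the closely related gauge glass. We know of no proof, for this system, of either a hard gap or the abundance of soft dipoles that it requires.

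The goal of this work is to prove both for the true ground state, with every many-electron rearrangement allowed. The mechanism is that of Refs. 6 and 7. What is new is a way to control the cascades that a flipping dipole may set off. We also replace the numerical 1D results for the threshold and the activation energy with exact ones. Below, $e=C=k_B=1$.

## II. Density of states and Coulomb gap

### A. Model and main result

Consider a square array of $(N-1)\times N$ islands between two grounded electrodes. Its capacitance matrix is $(\Delta\varphi)_z=\sum_{y\sim z}(\varphi_z-\varphi_y)$, with $\varphi=0$ on the electrodes. Let $G=\Delta^{-1}$. A vector $n$ of integer charges has energy $H=\frac12(Q+n)\cdot G(Q+n)$.

If $\varphi$ is the vector of ground-state potentials, adding an integer vector $m$ to the charges costs

$$E_m(\varphi)=m\cdot\varphi+\tfrac12 m\cdot Gm, \tag{2}$$

so that

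$$E_{m+m'}=E_m+E_{m'}+m\cdot Gm'. \tag{3}$$

The addition energy $E_k$ corresponds to $m=\delta_k$, and ${\rm DoS}(E)$ is its probability density. Our main result is the following.

*For every $0<\varepsilon<1$ there is $L_0$ such that, for all $L_0\le L\le N$ and every island at distance at least $N/4$ from the edges,*

$$ {\rm DoS}(E)\le \exp(-L^{1-\varepsilon})\qquad\text{for } 0\le E\le L^{-\varepsilon}. \tag{4}$$

The choices $L=N$ and $L=\ln^2N$ give the two statements in the abstract, after renaming $\varepsilon$. Both are incompatible with Eq. (1).

Sections B–D prepare the proof. Section E shows that isolated soft dipoles are abundant, and Sec. F deduces Eq. (4).

We write $B_r(y)$ for the box of islands within sup-distance $r$ of $y$, and $|m|_B=\sum_{z\in B}|m_z|$. All boxes are at distance at least $N/8$ from the edges and have small $r/N$. The symbol $\lesssim$ hides constants that may depend on fixed parameters, but not on $N$ or the growing lengths.

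We use standard lattice electrostatics (Ref. 11 and the method of images). In this region $G_{yz}=-a(y-z)+g_{yz}$, where the $j$th differences of $g$ are $O(N^{-j})$. The kernel $a$ has $a(0)=0$, $a(1,0)=1/4$, $a(1,1)=1/\pi$, and the expansion $a(x)=(2\pi)^{-1}\ln|x|+{\rm const}+O(|x|^{-2})$, which may be differenced termwise. A function harmonic in $B_r$ has gradient $\lesssim({\rm oscillation})/r$ in $B_{r/2}$.

Let $\|v\|^2=v\cdot\Delta v$, and let $\chi_r$ be a smooth cutoff equal to 1 on $B_r$ and 0 outside $B_{2r}$. If $u$ is the potential of a fixed neutral charge pattern at the center, its far part $v_r=(1-\chi_r)u$ obeys, by summation by parts,

$$\|v_r\|^2=\sum_{\rm bonds}u_yu_z\,[\chi_r(y)-\chi_r(z)]^2\lesssim r^{-2}. \tag{5}$$

Finally, if an integer vector has $m_y>0>m_z$, then taking $f=\delta_y-\delta_z$ gives

$$m\cdot Gm\ge (m\cdot f)^2/\|f\|^2\ge 2/5. \tag{6}$$

### B. The polytope of ground states

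Ground-state potentials fill the symmetric convex polytope $P=\{\varphi:E_m\ge0\text{ for all }m\}$. The corresponding charges fill the Voronoi cell of the integer lattice in the metric $G$. This cell is a fundamental domain and $Q$ is uniform modulo integers, so $\varphi$ is *uniformly distributed in $P$*. For any set $Y$, put $\mu(Y)={\rm vol}\,Y/{\rm vol}\,P$.

Call $m$ an *avalanche* if $E_m=0$ defines a facet of $P$. Its weight $w_m=w_{-m}$ is the facet area divided by $(m\cdot m)^{1/2}\,{\rm vol}\,P$. Translation by $v$ then sweeps the facet through relative volume $w_m|m\cdot v|$.

The facet is invariant under $\varphi\to-\varphi-Gm$, so its centroid is $-Gm/2$, and $\pm Gm/2\in P$. The conditions $E_{\pm(\delta_y-\delta_z)}\ge0$ therefore show that *both $\varphi\in P$ and $Gm$ have oscillation $\lesssim\ln r$ on $B_r$.*

We need four tools.

**(i) Mixing.** Let $Y_i\subset P$, and let $\lambda_i\ge0$ have sum at most 1. By the Brunn-Minkowski inequality [12], the set $Y=\sum\lambda_iY_i+(1-\sum\lambda_i)P\subset P$ has $\mu(Y)\ge\prod\mu(Y_i)^{\lambda_i}$. Since $E_m$ is affine and nonnegative on $P$, lower bounds on $E_m$ in the sets $Y_i$ add with the weights $\lambda_i$.

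**(ii) Moving the facets.** For real $\gamma_m$ of either sign,

$$\mu\{E_m\ge\gamma_m\text{ for all avalanches }m\}\le\exp\Big(-\sum_m w_m\gamma_m\Big). \tag{7}$$

Indeed, the logarithm of the left side is concave in $\gamma$ by Brunn-Minkowski, and its gradient at zero is $-w$.

**(iii) Sum rule.** The divergence theorem for the vector field $(\varphi\cdot\Delta f)f$, with the centroids found above, gives

$$\sum_m w_m(m\cdot f)^2=2\|f\|^2. \tag{8}$$

This is a geometric form of the known sum rule for equilibrium avalanches (cf. Ref. 13). Taking $f=\delta_z$ gives $\sum_m w_m|m|_B\le8|B|$.

**(iv) Relaxation energy.** Let $D_v=\max_m(|m\cdot v|-E_m)\ge0$, where the maximum is over all integer vectors. Then

$$\langle D_v\rangle\le\|v\|^2,\qquad \mu(D_v>0)\le\nu(v)\equiv\sum_m w_m|m\cdot v|. \tag{9}$$

For the first bound, the shift $Q\to Q\pm\Delta v$ changes the ground-state energy by $\pm\varphi\cdot\Delta v+\frac12\|v\|^2-\max_m(\mp m\cdot v-E_m)$. The mean change vanishes by periodicity in $Q$, so each of these two maxima has mean $\frac12\|v\|^2$. For the second bound, $D_v>0$ means that one of $\varphi\pm v$ has left $P$ through a facet.

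### C. Quiet boxes

Put $\kappa=10^{-4}$. *For any box $B$ and any $0<\xi\le\kappa$, there is a set of probability at least $\exp(-c_\xi|B|)$ on which*

$$E_m\ge\kappa|m|_B\quad\text{for all integer }m, \tag{10}$$

*and on which $\varphi$ is within $\xi$ of a function harmonic in $B$.* We call it the quiet set of $B$.

To prove this, let $B=B_r$, $B'=B_{r+2}$, and $\theta=10^{-3}$. Consider functions $\psi$ that vanish outside $B'$ and are within $\xi$ of the following values: 0 on $B$, $-\theta$ on the ring at distance $r+1$, and $+\theta$ on the ring at distance $r+2$.

Require that $Q=\Delta\psi$ on $B'$ for some such $\psi$. This implies $|Q|<0.009$ there. The probability of this event is $(2\xi)^{|B'|}$ times the determinant of $\Delta$ restricted to $B'$, which is a positive integer.

Let $X(n)\ge0$ be the excess of $H(n)-\kappa|n|_B$ over its minimum. It suffices to show that $X(n)>0$ unless $n=0$ on $B$. The minimum is then a value of $H$, so $H(n)\ge\min H+\kappa|n|_B$ for all $n$. Hence the ground state vanishes on $B$, Eq. (10) holds, and $\varphi-\psi$ is harmonic in $B$.

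Suppose first that $n_z>0>n_y$ on adjacent islands of $B'$. Moving a unit charge from $z$ to a random neighbor changes $H$ on average by $(1-n_z-Q_z)/4+O(N^{-2})$. The average change of $X$ is thus below $\alpha=0.003$. As $X$ stays nonnegative, none of the four moves raises it by more than $3X+4\alpha$. The same holds for a negative unit charge at $y$.

Now move both charges by the same step, perpendicular to their bond. The two moves interact with energy $2a(1,0)-2a(1,1)+O(N^{-2})<-0.13$. Therefore $0\le7X+8\alpha-0.13$, and $X>0.01$.

Next suppose that $n_z>0$ for some $z\in B$. Let one unit charge perform a simple random walk from $z$, and stop it on the inner ring or next to an island with $n<0$. The potential of all other charges, minus $\psi$, is superharmonic at every site the walker leaves. Its self-energy varies by only $O(r/N)$. So the mean of $X-\psi({\rm walker})$ increases by at most $\kappa+O(r/N)$.

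At either kind of stop, $X-\psi\ge\theta-\xi$. Thus $X(n)\ge\theta-2\xi-\kappa-O(r/N)>0$. For a negative charge, use $X+\psi$ and stop on the outer ring or next to a positive charge. The same bound results, because $0.01-\theta>\theta$.

### D. Weak smooth fields rarely trigger avalanches

*Let $v$ be supported in $B_r$, with first and second differences bounded by $K/r^2$ and $K/r^3$. For fixed $K$,*

$$\nu(v)\to0\quad\text{as }r\to\infty, \tag{11}$$

*uniformly in $v$, $N$, and the position of the box.* The idea behind this step is the mutual depletion of dipoles described in Ref. 7.

Fix a finite nonzero integer pattern $m_0$, and let $m_y$ now denote its translate to $y$. An avalanche *shows* the pattern at $y$ with isolation $\rho$ if it equals $m_y$ on $B_\rho(y)$. Let $W(y)\le8$ be the total weight of such avalanches.

We first prove that if $m_0$ has a nonzero charge or dipole moment, the average of $W$ over $B_r$ tends to zero as $\rho\to\infty$, uniformly in $r\ge\rho$.

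For a charged pattern, use Eq. (8) with $f$ equal to 1 on the pattern and falling logarithmically to zero at distance $\rho$. This gives $W\lesssim1/\ln\rho$.

Now let $m_0$ be neutral, with dipole moment $p\ne0$. If $m$ shows it at $y$, then $G(m-m_y)$ is harmonic in $B_\rho(y)$, with gradient $\lesssim\omega\equiv\rho^{-1}\ln\rho$ in $B_{\rho/2}(y)$. By Eq. (3),

$$E_{m_y}\le E_m+O(\omega)\quad\text{on }P. \tag{12}$$

Put $\ell=\rho^{1/3}$, $u=Gm_y$, and $\tilde v=\chi_\ell u=u-v_\ell$, with the cutoff centered at $y$. All these avalanches have $m\cdot\tilde v\ge2/5$, by Eq. (6). A line parallel to $\tilde v$ enters $P$ only once. So the points $\varphi+t\tilde v$, with $\varphi$ on their facets and $\frac14\le t\le\frac12$, fill a set with $\mu\ge W(y)/10$.

For such $\varphi$ and any $m'$, we have $E_{m'}(\varphi)\ge0$. Equations (3) and (12) also give $E_{m'}(\varphi)\ge-m'\cdot u-O(\omega)$. Treating the two signs of $m'\cdot u$ separately, we get

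$$E_{m'}(\varphi+t\tilde v)\ge\tfrac14|m'\cdot u|-\tfrac12|m'\cdot v_\ell|-O(\omega). \tag{13}$$

Apply Eq. (7) with this bound as $\gamma_{m'}$ if $m'$ has a charge in $B_{2\ell}(y)$. Otherwise $m'\cdot\tilde v=0$, and we take $\gamma_{m'}=0$. Avalanches of the first kind have total weight $\lesssim\ell^2$. By the Cauchy-Schwarz inequality and Eqs. (5) and (8), the last two terms of Eq. (13) contribute $O(1)$ to the exponent.

In the first term, keep only the avalanches that show $m_0$ at some $y'\in B_\ell(y)$. These classes are disjoint, and in each of them $m'\cdot u=U_{yy'}+O(\omega)$, where $U_{yy'}=m_y\cdot Gm_{y'}$. We obtain

$$W(y)\lesssim e^{-S(y)/4},\qquad S(y)=\sum_{y'\in B_\ell(y)}W(y')|U_{yy'}|. \tag{14}$$

In particular, $\sum_{y\in B_r}W(y)S(y)\lesssim r^2$.

Suppose the average of $W$ were at least $\delta>0$. Tile the plane with rectangles of length $s$ along $p$ and width $\beta s$, where $\beta s$ is large and $2s\le\ell$. By Cauchy-Schwarz, the sum of $W(y)W(y')$ over pairs from $B_r$ in the same rectangle is $\gtrsim\delta^2\beta s^2r^2$. Pairs closer than $2\beta s$ contribute $\lesssim\beta^2s^2r^2$, which is less than half of this for a small fixed $\beta$.

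The remaining pairs are separated by between $2\beta s$ and $2s$, within $30^\circ$ of $\pm p$, so they have $|U_{yy'}|\gtrsim s^{-2}$. They contribute $\gtrsim\delta^2\beta r^2$ to $\sum WS$. Values of $s$ in a geometric progression of ratio $1/\beta$ give disjoint sets of pairs, and the number of admissible values diverges with $\rho$. This contradiction proves the claim about $W$.

We can now prove Eq. (11). By Cauchy-Schwarz and Eq. (8), any class of avalanches with weight $\lesssim\delta r^2$ contributes $\lesssim\delta^{1/2}$ to $\nu(v)$. Take an integer $J=1/\delta$. The avalanches with $|m|_{B_{2r}}>J$ form such a class, so we discard them.

Choose lengths $\ell_0,\dots,\ell_{J^2}$ independent of $r$, with $\ell_{i+1}\ge2\ell_i$. For each remaining $m$ there is an $i$ such that no two of its charged sites in $B_{2r}$ are at a distance in $(\ell_i,\ell_{i+1}]$. These sites split into clusters of diameter at most $\ell_i$. Each cluster that meets $B_r$ is one of finitely many patterns, shown at a site of $B_r$ with isolation $\ell_{i+1}$.

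Take each $\ell_{i+1}$ so large that the avalanches having such a cluster with nonzero charge or dipole moment weigh at most $\delta r^2/J^2$. Discard them too. For the rest, Taylor expansion gives $|m\cdot v|\lesssim r^{-3}$, and those with $m\cdot v\ne0$ weigh $\lesssim r^2$. Hence $\limsup\nu(v)\lesssim\delta^{1/2}$, which proves Eq. (11).

From now on, $d=\delta_{z+(1,0)}-\delta_z$ is an elementary dipole and $u=Gd$. For fixed $K$, the far part of its potential satisfies

$$r^2\langle D_{Kv_r}\rangle\lesssim1,\qquad r^2D_{Kv_r}\to0\ \text{ in probability as }r,\ N/r\to\infty. \tag{15}$$

The first statement follows from Eqs. (5) and (9). For the second, write $v_r=(\chi_{Mr}-\chi_r)u+v_{Mr}$ and use $D_{f+f'}\le\frac12(D_{2f}+D_{2f'})$. The first term vanishes with probability tending to 1, by Eqs. (9) and (11). The second has mean $\lesssim(Mr)^{-2}$, and $M$ is arbitrary.

### E. Abundance of isolated dipoles

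Although $W$ tends to zero on average, it does so more slowly than any power. *For every $\eta>0$ there is $\rho_0$ such that, for $\rho_0\le\rho\le N/\rho_0$, the avalanches showing $d$ at any given site of the central region with isolation $\rho$ have weight*

$$W\ge\rho^{-\eta}. \tag{16}$$

It suffices to treat powers of two and to obtain isolation $2\rho$. Center all boxes at the dipole, and put $v=\chi_\rho u=u-v_\rho$. We shall mix a set $Y$ in which a sweep along $v$ can flip this dipole and nothing else in $B_{2\rho}$.

**Far zone.** Fix a small $\sigma>0$. For powers of two $r$ with $r_1\le r\le\rho$, define the integers $x_r=\lfloor r^2D_{200v_r}/\sigma\rfloor$. By Eq. (15), their means are bounded, and they vanish with probability as close to 1 as we like once $r_1$ and $N/\rho$ are large. Each $x_r$ then has Shannon entropy at most $\sigma$. For an independent copy $x'$, we also have $\langle\min(x_r,x'_r)\rangle\le\mu(x_r\ne0)\langle x_r\rangle\le1$.

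Put $\tau_r=\sigma[1+\min(x_r,x_r')]/r^2$, and let $Y_x$ be the set of potentials with profile $x$. The mean of $-\ln\mu(Y_x)$ is the entropy of the profile, which is at most the sum of the entropies of the $x_r$. For large $r_1$, Markov's inequality therefore provides two fixed profiles with

$$-\ln\mu(Y_x)-\ln\mu(Y_{x'})+\sum_r r^2\tau_r=O(\sigma\ln\rho),\qquad\sum_r\tau_r\le\kappa. \tag{17}$$

Mix $Y_x$ and $Y_{x'}$ with weight $0.01$ each. For every $r$, add the quiet set of $B_{4r}$, with $\xi=\kappa$ and weight $0.01\tau_r/\kappa$. These weights total at most $0.03$. They contribute a factor $\rho^{-O(\sigma)}$ to the bound on $\mu(Y)$, with an absolute constant in the exponent.

For each $r$, one of the two profile sets has $E_m>200|m\cdot v_r|-\tau_r$ for all $m$. The quiet set cancels the negative term, so in $Y$

$$E_m>2|m\cdot v_r|\quad\text{whenever }m\text{ has a charge in }B_{4r}. \tag{18}$$

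Suppose $m$ vanishes on $B_{2r_1}$ but not on $B_{2\rho}$. Take the largest $r$ for which it vanishes on $B_{2r}$, so that $m\cdot u=m\cdot v_r$. Equation (18), used at both $r$ and $\rho$, gives

$$E_m>|m\cdot u|+\tfrac12|m\cdot v|. \tag{19}$$

**Near zone.** Put $J=1/\kappa$, and choose rapidly growing lengths $2r_1=\ell_0<\dots<\ell_J$ independent of $\rho$. Let $f_i$ equal 1 on $B_{\ell_i}$ and fall logarithmically to zero at distance $\ell_{i+1}$, so that $\|f_i\|^2\lesssim1/\ln(\ell_{i+1}/\ell_i)$. By Eq. (9), the set where all $D_{21f_i}\le1$ has probability at least $1/2$.

Add this set to the mixture with weight $0.05$. Add the quiet set of $B_{\ell_J}$, with $\xi=10^{-8}$, with weight $0.9$. Both cost only a factor independent of $\rho$.

We claim that every avalanche $m$ satisfies one of two alternatives:

(a) $E_m>\frac12|m\cdot v|$ throughout $Y$;

(b) $m=m_{\rm in}+m'$, where $m_{\rm in}\in\{0,\pm d\}$ and $m'$ vanishes on $B_{2r_1}$.

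Since $Gm/2\in P$, we have $|m\cdot u|\le d\cdot Gd<0.501$. The charge $\Delta v_\rho$ is neutral, lies in $B_{2\rho+1}$, and has total absolute value $\lesssim1/\rho$. So $|m\cdot v_\rho|=|Gm\cdot\Delta v_\rho|\lesssim\rho^{-1}\ln\rho$, which is below $0.001$ for large $\rho$. Thus $|m\cdot v|<0.51$.

If $|m|_{B_{\ell_J}}\ge J$, Eq. (10) gives $E_m\ge0.9$, and (a) holds. Otherwise some annulus $B_{\ell_{i+1}}\setminus B_{\ell_i}$ is free of charges, and splits $m$ into an inner part $m_{\rm in}$ and an outer part $m'$. If $m_{\rm in}$ has a net charge, then $E_m\ge0.05\times20$, and (a) holds again.

It remains to treat a neutral $m_{\rm in}\ne0,\pm d$. Put $h=m_{\rm in}\cdot Gm_{\rm in}\ge2/5$. In the quiet set, $\varphi+Gm'$ is within $\xi$ of a function that is harmonic in $B_{\ell_{i+1}}$ and has oscillation $\lesssim\ln\ell_{i+1}$. For $\ell_{i+1}$ large enough, both $|m_{\rm in}\cdot(\varphi+Gm')|$ and $|m'\cdot u|=|d\cdot Gm'|$ are therefore below $0.001$.

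Equation (3) now gives $E_m\ge h/2-0.001$ in the quiet set. Equation (6), applied to $m_{\rm in}\pm d$, gives $2|m_{\rm in}\cdot u|\le h+0.101$. So in $Y$

$$E_m-\tfrac12|m\cdot v|\ge0.9\,(h/2-0.001)-(h+0.101)/4-0.001>0,$$

and the claim is proved.

**The sweep.** Take $\varphi\in Y$ with $d\cdot\varphi\le0$; in the other case, reverse the signs of $d$ and $v$. Along the line $\varphi-tv$, the energy $E_d=d\cdot\varphi+(\frac12-t)\,d\cdot Gd$ vanishes at some $t\le\frac12$. So the line leaves $P$ by then, through a facet with $m\cdot v>0$.

This avalanche violates (a), so it satisfies (b). If its $m'$ had a charge in $B_{2\rho}$, Eqs. (3) and (19) would give $E_m\ge E_{m'}-|m'\cdot u|>0$ at the exit point. That is impossible, so $m=d$ on $B_{2\rho}$.

The facets of these avalanches, for both signs, sweep a relative volume $W\,d\cdot Gd<W$. Hence $W\ge\mu(Y)\ge c(\sigma)\rho^{-O(\sigma)}$. Taking $\sigma$ small proves Eq. (16).

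### F. Polaron effect

Put $\eta=\varepsilon/4$, $\rho=L^{1-\eta}$, and $s=\rho^{1-\eta}$. Then Eq. (16) applies for large $L$. Consider the sites $z$ with $z-k\in[s,2s]\times[0,s]$. The elementary dipoles $d_z$ at these sites satisfy $d_z\cdot G\delta_k\le-b$, where $b=1/(20s)$. Call $z$ *soft* if $E_{d_z}\le b/2$.

If $z$ is not soft, Eq. (12) shows that every avalanche showing $d$ at $z$ has $E_m\ge b/4$, because $\omega\ll b$. These classes of avalanches are disjoint for different $z$, because $\rho\gg s$. By Eqs. (7) and (16), a given set $Z$ of sites contains no soft site with probability at most $\exp(-|Z|\rho^{-\eta}b/4)$.

Place $A\asymp s\rho^{-2\eta}$ square blocks in this region, on a grid of spacing $s/\sqrt A$, with sides equal to half the spacing. The probability that at least half of them contain no soft site is at most

$$2^A\exp(-cs\rho^{-\eta})\le\exp(-c'L^{1-3\eta}),$$

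with constants $c,c'>0$.

Outside this event, choose $\lceil A/2\rceil$ soft dipoles in different blocks. Their pair interactions sum in absolute value to $\lesssim A^2s^{-2}\ln A$. Stability against adding the electron and flipping all these dipoles requires

$$0\le E_k-Ab/4+O(A^2s^{-2}\ln A). \tag{20}$$

Since $(A/s)\ln A\to0$, this gives $E_k\gtrsim\rho^{-2\eta}$, and hence $E_k>2L^{-\varepsilon}$ for large $L$.

Finally, the DoS is a marginal of the uniform distribution on a symmetric convex body. It is therefore log-concave [12] and symmetric about $G_{kk}/2$, and so it is nondecreasing below that energy. For $E\le L^{-\varepsilon}$,

$${\rm DoS}(E)\le L^{\varepsilon}\,\mu(E_k\le2L^{-\varepsilon})\le L^\varepsilon\exp(-c'L^{1-3\varepsilon/4}).$$

This proves Eq. (4).

## III. Coulomb blockade threshold

We turn to a 1D array of $N$ junctions under bias $V>0$. If $j_i$ electrons have crossed junction $i$, its voltage is $q_i=y_i-j_i+{\rm const}$. Here the $y_i$ are partial sums of the background charges, and the constant is fixed by $\sum q_i=V$. Up to a common rotation, the $y_i$ modulo 1 are independent uniform points on a circle.

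A forward or backward hop through junction $i$ changes the free energy $F=\frac12\sum q_i^2-(V/N)\sum j_i$ by $q_c\mp q_i$, where $q_c=(N-1)/2N$.

Renumber the junctions in decreasing cyclic order of $y_i$, and put $t_{il}=(y_i-y_l)\bmod1$. Call a state *compact* if its voltages span less than 1. There are $N$ such states, and the $i$th has $q_l=q_i-t_{il}$. A forward hop through junction $i$ turns it into the next one and changes $F$ by $(V_i-V)/N$, where

$$V_i=\frac{N-1}2-\sum_lt_{il},\qquad V_{i+l}-V_i=Nt_{i,i+l}-l. \tag{21}$$

At $T=0$ the threshold is $V_t=\max_iV_i$. To see this, suppose first that $V<V_i$, so that all voltages in the $i$th compact state are below $q_c$. Choose its hop numbers $j^*$, which are defined up to a common integer, above the initial ones. While $j\le j^*$, a junction with $j_l=j_l^*$ has $q_l<q_c$ and cannot be crossed forward. This is Middleton's no-passing argument [14]. Thus $F$ is bounded below. The possible hop energies form a discrete set, so hopping stops.

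If instead $V>\max V_i$, no state is stable: a stable state has all $|q_l|\le q_c$, and so is compact. Then $F$ falls at a nonzero rate, and $\sum j_i$ grows at least linearly in time.

By Eq. (21), $V_i$ is the largest exactly when $Nt_{i,i+l}\le l$ for all $l<N$. By symmetry, we may condition on this event for one fixed junction. The $N-1$ integers $\lceil Nt\rceil$ then form a uniformly random parking function, and the remainders $u_l=\lceil Nt\rceil-Nt$ stay independent and uniform on $[0,1]$. Hence, for every $N$ and in distribution,

$$V_t=\frac1N\Big(\mathcal D+\sum_{l=1}^{N-1}u_l\Big), \tag{22}$$

where $\mathcal D=N(N-1)/2-\sum\lceil Nt\rceil$ is the total displacement of the parking function.

The law of $\mathcal D$ is known from the theory of hashing [15]. Its mean is $\frac N2[\mathcal Q(N)-1]-\frac12(N-1)$, where $\mathcal Q(N)=1+\frac{N-1}N+\frac{(N-1)(N-2)}{N^2}+\cdots$. Moreover, $\mathcal D/N^{3/2}$ converges, with its moments, to the area under a standard Brownian excursion (the Airy law). This area has mean $(\pi/8)^{1/2}$ and second moment $5/12$. So $V_t/N^{1/2}$ tends to the same law, and

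$$\langle V_t\rangle=\frac{\mathcal Q(N)-1}2=\Big(\frac{\pi N}8\Big)^{1/2}-\frac23+o(1),\qquad\delta V_t\simeq\Big(\frac5{12}-\frac\pi8\Big)^{1/2}N^{1/2}. \tag{23}$$

## IV. Linear conductance and dynamic activation energy

At $V=0$, the energies $H_i$ of the compact states obey $H_{i+1}-H_i=V_i/N$. The Arrhenius energy of the 1D linear conductance is exactly

$$U_0=\max_iH_i-\min_iH_i. \tag{24}$$

To show this, classify states by $\sum j_l$ modulo $N$. Each hop leads to an adjacent class, and each class contains one compact state. That state has the lowest energy in its class: if $q_l-q_{l'}>1$, a forward hop through $l$ and a backward hop through $l'$ lower the energy without changing the class.

In linear response, the orthodox master equation [1] is a resistor network on the charge states, with e.m.f. $V/N$ on each bond. The conductance of a bond is its equilibrium hopping rate divided by $T$. Up to factors polynomial in $T^{\pm1}$ and the energies, this equals $\exp\{-[\max(H,H')-\min_iH_i]/T\}$.

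Deleting all bonds except the ring of compact states bounds the array conductance from below. Short-circuiting each class bounds it from above. Both bounds have the exponent (24).

For large $N$, the uniform quantile process $N^{-1/2}(Nt_{i,i+l}-l)$ converges to a standard Brownian bridge $\mathcal B(l/N)$ [16]. Also $\sum V_i=0$, because the ring closes. Equations (21) and (24) therefore give, in distribution,

$$\frac{U_0}{N^{1/2}}\to\max_x I(x)-\min_xI(x),\qquad I(x)=\int_0^x\Big[\mathcal B(t)-\int_0^1\mathcal B\Big]dt,\quad 0\le x\le1. \tag{25}$$

Frustration thus reduces the activation energy from order $N$ to order $N^{1/2}$.

## V. Comparison with simulations

The leading coefficients in Eq. (23) are $0.627$ and $0.155$. They account for the fits $\langle V_t\rangle\approx0.60(N^{1/2}-1)$ and $\delta V_t\approx0.155(N^{1/2}-1)$ of Ref. 3. The limiting relative width is $(10/3\pi-1)^{1/2}=0.247$, below the value of about $0.4$ quoted in Ref. 4 for $N=100$. Equation (25) identifies the weak growth of $U_0$ reported there as a square-root law.

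In 2D, Eq. (4) does not dispute the data of Ref. 4. Our proof gives no useful value of $L_0$. Also, the annealing procedure used there tests only one-electron moves, while Eq. (20) involves a number of electrons that grows with the array size. What fails is the extension of Eq. (1) to the ground states of large arrays.

## VI. Discussion

An electron added to a large frustrated 2D array almost always finds many soft dipoles to polarize. A low addition energy requires their absence, and this makes the bottom of the Coulomb gap far emptier than one-electron stability suggests. The proof assumes neither independence of the dipoles nor a bound on the size of avalanches.

Three questions remain open. First, the energy window in which we prove a superpolynomial suppression shrinks with $N$, although more slowly than any power of $\ln N$. We do not know whether such suppression holds at a fixed energy. Second, a heuristic count of independent dipoles suggests that the exponent 1 in Eq. (4) is optimal, but we have no matching lower bound. Third, our results do not cover metastable states, or the threshold and activation energy of 2D arrays.
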